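\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\O}{\Omega}

\title[Flows with Discontinuous Density and Viscosity]
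{Weak-Strong Uniqueness for Incompressible Flows with Discontinuous Density and Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Navier-Stokes equations, variable viscosity, two-phase flow, weak solution, uniqueness}
\subjclass[2020]{35Q30, 35A02, 76D03, 76T06.}

\begin{document}

\begin{abstract}
The incompressible Navier-Stokes equations with transported density and viscosity are studied in two and three dimensions. Both coefficients are only measurable and bounded between positive constants. It is shown that a weak solution whose velocity satisfies a scale-invariant Lipschitz bound is the only finite energy weak solution with its initial data. In particular, weak-strong uniqueness holds for two-phase flows without surface tension, for all ratios of the densities and of the viscosities.
\end{abstract}
\maketitle

\section{Introduction}

A mixture of immiscible liquids, such as oil and water or two polymer melts, moves with a single velocity field, while each particle keeps its own density and viscosity. These coefficients jump across the interfaces between the components, often by orders of magnitude, and the motion can fold the interfaces into very thin layers. In many large-scale flows, for instance in geophysics, capillary forces are negligible, so that nothing smooths the interfaces. Background on the model can be found in the book of Lions \cite{Li}.

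Such a mixture is described by the system
\begin{subequations}\label{NS}
\begin{align}
&\partial_t\rho+\Dv(\rho u)=0,\qquad \partial_t\mu+\Dv(\mu u)=0,\label{NS1}\\
&\partial_t(\rho u)+\Dv(\rho u\otimes u)-\Dv(2\mu Du)+\nabla P=0,\label{NS2}\\
&\Dv u=0.
\end{align}
\end{subequations}
Here $u$ is the velocity, $\rho$ the density, $\mu$ the viscosity, $P$ the pressure, and $Du=\sym\nabla u$ is the symmetric part of $\nabla u$. A viscosity that is a given function of the density is a special case. We take $n\in\{2,3\}$, let $\O$ be either $\R^n$ or a bounded Lipschitz domain in $\R^n$, and prescribe
\begin{equation}\label{ibc}
(\rho,\mu,u)|_{t=0}=(\rho_0,\mu_0,u_0),\qquad u|_{\partial\O}=0.
\end{equation}
The functions $\rho_0$ and $\mu_0$ are measurable, and for some $\kappa>0$,
\begin{equation}\label{kap}
\kappa\le\rho_0,\mu_0\le\kappa^{-1}.
\end{equation}
When they are piecewise constant, \eqref{NS} is the free boundary problem for several viscous fluids without surface tension.

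Global weak solutions with large data were obtained by Lions \cite{Li} and Nouri-Poupaud \cite{NP}; see also \cite{Ab,Des}. Lions raised the questions of their uniqueness and of the persistence of regular density patches. Strong solutions with a jump in the viscosity were constructed by Denisova \cite{De}, Saito-Shibata-Zhang \cite{SSZ}, Paicu-Zhang \cite{PZ}, and Gancedo and Garc\'ia-Ju\'arez \cite{GG}. They are unique among solutions of comparable regularity. This does not exclude that a weak solution with the same data is a different flow.

The weak-strong uniqueness theorems known to us are of three kinds. The first kind requires the gradient of the density to lie in a Lebesgue space \cite{Ge,Li}. The second allows a discontinuous density but takes the viscosity constant; see \cite{CDSV,W} and the references there for recent results. The third is the theorem of Fischer-Hensel \cite{FH}, which is the closest to ours. It allows two fluids with different viscosities, but it needs positive surface tension, since the interfacial energy is what controls the distance between the two interfaces. To the best of our knowledge, the problem for a discontinuous viscosity without surface tension has remained open, even for two fluids separated by a smooth curve.

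In this paper we solve this problem, with no regularity assumption on $\rho_0$ or $\mu_0$. The difficulty is that the usual comparison of a weak solution $(\rho,\mu,u)$ with a strong solution $(\bar\rho,\bar\mu,U)$ produces the term
$$\int_\O(\mu-\bar\mu)DU:D(u-U)\,dx.$$
If a smooth interface is displaced by $h$, then $\mu-\bar\mu$ has size $h^{1/2}$ in $L^2$, which is too large for Gr\"onwall's inequality. For a measurable viscosity there is no rate at all. Lagrangian coordinates remove this term when both velocities are Lipschitz, as in \cite{DM,PZZ,SSZ}, but the flow of a weak solution is too rough for that change of variables.

We compare the two solutions by an energy estimate, as do Hu-Wang \cite{HW} for liquid crystals. They take the gradient $F=\nabla d$ of the advected director field as an unknown, obtain the strong solution from maximal regularity, and then control the velocity and $F$ together in $L^2$ by a relative energy. System \eqref{NS} has no director field, but a loose analogue is the map $\Phi$ that sends the position of a particle in the weak flow to its position in the strong flow. Formally $\mu=\bar\mu\circ\Phi$, and comparing $u$ with $U\circ\Phi$ produces errors that are linear in $F-I$, where $F=\nabla\Phi$. In contrast with \cite{HW}, there is no diffusion in the equation for $F$, and $F$ need not even be a function. We therefore discard the trajectories along which $\nabla u$ is large, and replace them by a Whitney extension in the particle labels. The main observation is that the measure of the discarded labels is \emph{quadratic} in $\nabla(u-U\circ\Phi)$, so that the resulting errors are absorbed by the dissipation.

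Several ingredients come from earlier work. The Lipschitz bound along good trajectories is that of Crippa-De Lellis \cite{CD}, and Lipschitz truncation by means of the maximal function is used in Acerbi-Fusco \cite{AF}. Adapting one solution to the geometry of the other is familiar in fluid-structure interaction \cite{GS,SS}, and a related correction of the strong velocity appears in \cite{FH}.

Section 2 contains the statements, and Section 3 some preliminary estimates. Section 4 shows that a Lipschitz solution has regularity in time. The truncated flow is constructed in Section 5, and the uniqueness theorems are proved in Section 6.

\section{Main Results}

We write $\|\cdot\|_q$ for the $L^q$ norm in space, and $(\nabla f)_{ij}=\partial_jf_i$. Functions on $\O$ are extended by zero, and divergences are taken in $\R^n$. Compositions and inverses refer to the space variable. The spaces $L^2_\sigma$ and $H^1_\sigma$ are the closures in $L^2$ and $H^1$ of the divergence-free fields in $C_c^\infty(\O)$. For our domains, $H^1_\sigma=\{f\in H^1_0(\O):\Dv f=0\}$, and $2\|Df\|_2^2=\|\nabla f\|_2^2$ on this space.

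\begin{Definition}
Let $0<T<\infty$ and $u_0\in L^2_\sigma$. A \emph{weak solution} of \eqref{NS}-\eqref{ibc} on $[0,T]$ is a triplet
$$\rho,\mu\in L^\infty((0,T)\times\O),\qquad u\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1_\sigma),$$
with the following properties. Equations \eqref{NS1} hold in the sense of distributions in $[0,T)\times\R^n$ with data $\rho_0,\mu_0$. For all divergence-free $\varphi\in C_c^\infty([0,T)\times\O)$,
$$\int_0^T\!\!\int_\O\big(\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)-2\mu Du:D\varphi\big)\,dxdt=-\int_\O\rho_0u_0\cdot\varphi(0)\,dx.$$
Finally, for almost all $t$,
\begin{equation}\label{en}
\frac12\int_\O\rho|u|^2(t)\,dx+\int_0^t\!\!\int_\O2\mu|Du|^2\,dxds\le\frac12\int_\O\rho_0|u_0|^2\,dx.
\end{equation}
\end{Definition}

This class contains the solutions of \cite[Chapter 2]{Li}. Our main theorem is the following.

\begin{Theorem}\label{T1}
Assume \eqref{kap}. Let $u_0\in L^2_\sigma$ if $n=2$, and $u_0\in H^1_\sigma$ if $n=3$. Suppose that \eqref{NS}-\eqref{ibc} has a weak solution $(\bar\rho,\bar\mu,U)$ on $[0,T]$ with
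\begin{equation}\label{lip}
\int_0^T\big(\|\nabla U(t)\|_\infty+t\|\nabla U(t)\|_\infty^2\big)\,dt<\infty.
\end{equation}
Then every weak solution on $[0,T]$ with the same data equals $(\bar\rho,\bar\mu,U)$ almost everywhere.
\end{Theorem}

\begin{Remark}
Condition \eqref{lip} is invariant under the scaling of \eqref{NS}, and it holds if $\nabla U\in L^2(0,T;L^\infty)$. There is no hypothesis on the pressure, on $\partial_tU$, on the size of $\kappa$, or on the set where the coefficients are discontinuous. The theorem does not cover vacuum, and it does not assert uniqueness when no solution satisfies \eqref{lip}.
\end{Remark}

We next consider two fluids. Let $\O_+\Subset\O$ be a domain such that $\O_-=\O\setminus\overline{\O_+}$ is connected, and let
\begin{equation}\label{two}
\rho_0=\rho_\pm,\quad\mu_0=\mu_\pm\quad\text{in }\O_\pm,
\end{equation}
with positive constants $\rho_\pm,\mu_\pm$. We quote special cases of two existence theorems. Neither is used in the proof of Theorem \ref{T1}.

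\begin{Proposition}[\cite{SSZ}]\label{P1}
Let $\O$ be bounded, let $\partial\O$ and $\partial\O_+$ be smooth, and let $2<p<\infty$, $n<q<\infty$. Assume that $u_0\in H^1_\sigma\cap W^{2,q}(\O_\pm)$ and that the tangential stress of $u_0$ is continuous across $\partial\O_+$. Then the two-phase problem has a strong solution on some interval $[0,T]$. That is, there is
$$v\in W^{1,p}(0,T;L^q(\O))\cap L^p(0,T;W^{2,q}(\O_\pm)\cap W_0^{1,q}(\O))$$
such that $X(t)=\id+\int_0^tv\,ds$ is uniformly bi-Lipschitz, and $U=v\circ X^{-1}$ solves, with some pressure, the Navier-Stokes equations with coefficients $\rho_\pm,\mu_\pm$ in $X(t,\O_\pm)$, the traction being continuous across the interface.
\end{Proposition}

\begin{Proposition}[\cite{GG}]\label{P2}
Let $\O=\R^2$, let $\partial\O_+$ be a simple closed $C^{1,\gamma}$ curve with $0<\gamma<1$, let $\rho_+\ne\rho_-$, and let $u_0\in C_c^\infty$ be divergence-free. If $|\mu_+/\mu_--1|$ is sufficiently small, there is a global solution $(\bar\rho,\bar\mu,U)$ satisfying \eqref{en} whose interface is of class $C^{1,\gamma}$, uniformly on bounded time intervals. Moreover, with $\dot U=\partial_tU+U\cdot\nabla U$, for some $s\in(0,1)$ and all $T<\infty$,
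\begin{equation}\label{GGest}
\int_0^T\big(\|\nabla U\|_\infty+t^{1-s}\|\dot U\|_2^2+t^{2-s}\|\nabla\dot U\|_2^2\big)\,dt<\infty.
\end{equation}
\end{Proposition}

\begin{Theorem}\label{T2}
Let $\rho_0,\mu_0$ be given by \eqref{two}.
\begin{enumerate}
\item In the setting of Proposition \ref{P1}, for any $\rho_\pm,\mu_\pm>0$, the strong solution is the only weak solution on every interval $[0,T]$ on which it exists.
\item In the setting of Proposition \ref{P2}, the weak solution is unique for all time. In particular, its interface remains of class $C^{1,\gamma}$.
\end{enumerate}
\end{Theorem}

\section{Preliminary Estimates}

We shall often use Ladyzhenskaya's inequality
\begin{equation}\label{lady}
\|f\|_4\le C\|f\|_2^{1-n/4}\|\nabla f\|_2^{n/4},\qquad f\in H_0^1(\O).
\end{equation}
The Hardy space on $\R^n$ is denoted by $\mathcal H^1$. Our first lemma provides a correction of the divergence.

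\begin{Lemma}\label{LQ}
There is a linear operator $\Q$, bounded on $L^q(\O)^n$ for all $1<q<\infty$, such that $\Dv\Q f=\Dv f$, and $\Q f=0$ whenever $\Dv f=0$. If $f$ and $\Dv f$ belong to $L^2$, then $\Q f\in H_0^1(\O)$ and
$$\|\nabla\Q f\|_2\le C\|\Dv f\|_2,\qquad\|\nabla\Q f\|_1\le C\|\Dv f\|_{\mathcal H^1}.$$
\end{Lemma}

\begin{proof}
For $\O=\R^n$, take $\Q=\nabla\Delta^{-1}\Dv$. For bounded $\O$, cover $\overline\O$ by finitely many open sets $O_i$ such that $\O_i=\O\cap O_i$ is star-shaped with respect to a ball. Let $\{\omega_i\}$ be a subordinate partition of unity on $\overline\O$, and let $\theta_i$ be a smooth function of integral one supported in the $i$-th ball. By Costabel-McIntosh \cite{CM}, the Bogovskii operator $\mathcal B_i$ associated with $\theta_i$ is a pseudodifferential operator of order $-1$, preserves the property of being supported in $\overline{\O_i}$, and satisfies $\Dv\mathcal B_ih=h-\langle h,1\rangle\theta_i$. Choose $\xi_i\in C_c^\infty(\O)^n$ with $\Dv\xi_i=\theta_i-\theta_1$, and set
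$$\mathcal Bh=\sum_i\big(\mathcal B_i(\omega_ih)+\langle h,\omega_i\rangle\xi_i\big),\qquad\Q=\mathcal B\Dv.$$
If $h$ is supported in $\overline\O$, so is $\mathcal Bh$, and $\Dv\mathcal Bh=h-\langle h,1\rangle\theta_1$. The operators $\mathcal B\Dv$ and $\nabla\mathcal B$ have order zero. After localization they are bounded on $L^q$, and from $\mathcal H^1$ to $L^1$ by \cite{Go}.
\end{proof}

We call a homeomorphism $\Theta$ of $\R^n$ \emph{admissible} if it is the identity outside $\O$, $\det\nabla\Theta>0$ almost everywhere, and $\Theta$ and $\Theta^{-1}$ have Lipschitz constants at most $3$.

\begin{Lemma}\label{LC}
Let $\Theta$ be admissible and $\lambda=\|\nabla\Theta-I\|_2<\infty$. For $f\in L^2_\sigma\cap L^4$,
\begin{equation}\label{c1}
\|\Q(f\circ\Theta)\|_{4/3}\le C\lambda\|f\|_4.
\end{equation}
For $f\in H^1_\sigma$,
\begin{equation}\label{c2}
\|\nabla\Q(f\circ\Theta)\|_2\le C\lambda\|\nabla f\|_\infty,\qquad
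\|\nabla\Q(f\circ\Theta)\|_1\le C\lambda\|\nabla f\|_2.
\end{equation}
\end{Lemma}

\begin{proof}
Put $h=f\circ\Theta$ and $S=I-\adj\nabla\Theta$, so that $\|S\|_2\le C\lambda$. For $\phi\in C_c^\infty(\R^n)$, a change of variables gives
$$\int(\adj\nabla\Theta)h\cdot\nabla\phi\,dx=\int f\cdot\nabla(\phi\circ\Theta^{-1})\,dx=0.$$
Hence $\Dv h=\Dv(Sh)$ and $\Q h=\Q(Sh)$, which proves \eqref{c1}. The columns $S_i$ of $S$ are divergence-free by Piola's identity. Thus $\Dv h=\sum_iS_i\cdot\nabla h_i$ when $f\in H^1_\sigma$. The $L^2$ norm of this sum is at most $C\lambda\|\nabla f\|_\infty$. By the div-curl lemma \cite{CLMS}, its $\mathcal H^1$ norm is at most $C\lambda\|\nabla f\|_2$. Now \eqref{c2} follows from Lemma \ref{LQ}.
\end{proof}

\begin{Lemma}\label{Lch}
Let $J$ be a compact interval, and let $Z:J\times\R^n\to\R^n$ be continuous with $\Lip(Z(t)-\id)\le\frac12$. Let $f\in C(J;L^2)$ and $h=f\circ Z^{-1}$. Then $h\in C(J;L^2)$. If also $\partial_tZ,\nabla f\in L^2(J;L^2)$ and $\partial_tf\in L^1(J;L^2)$, then
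$$\partial_th=(\partial_tf)\circ Z^{-1}-(\nabla h)\big((\partial_tZ)\circ Z^{-1}\big).$$
\end{Lemma}

\begin{proof}
The first assertion follows from the density of $C_c$ in $L^2$. For the second, mollify $f$ and $Z$ in $(t,x)$. The Lipschitz bound is preserved, so the mollified maps are diffeomorphisms. For them, the chain rule gives
$$-\iint f\,(\partial_t\phi)\circ Z\,\det\nabla Z=\iint\big(\partial_tf-\nabla f(\nabla Z)^{-1}\partial_tZ\big)\,\phi\circ Z\,\det\nabla Z$$
for every test function $\phi$. We may pass to the limit, because $\nabla Z$ converges boundedly almost everywhere, while $\nabla f$ and $\partial_tZ$ converge in $L^2_{\rm loc}$ and $\partial_tf$ in $L^1_{\rm loc}$.
\end{proof}

Let $(\rho,\mu,u)$ be a weak solution. By DiPerna-Lions \cite{DL}, the field $u$ has a flow $Y$ that preserves Lebesgue measure on $\O$. For almost every $a\in\O$, the curve $Y(\cdot,a)$ is an absolutely continuous integral curve of $u$ starting at $a$. The functions $\rho$ and $\mu$ are weakly-$*$ continuous in time, and for every $t$,
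\begin{equation}\label{DL}
\rho(t,Y(t,a))=\rho_0(a),\quad\mu(t,Y(t,a))=\mu_0(a)\quad\text{for a.e. }a\in\O.
\end{equation}
In particular $\kappa\le\rho,\mu\le\kappa^{-1}$.

\begin{Lemma}\label{Lrel}
Let $\tau\le T$ and $\varphi\in C([0,\tau];L^2_\sigma)\cap L^2(0,\tau;H^1_\sigma)$. Assume that $\varphi\in L^\infty(s,\tau;H^1)$ and $\partial_t\varphi\in L^1(s,\tau;L^2)$ for all $s>0$. Then for almost all $0<s<t<\tau$,
\begin{equation}\label{test}
\Big[\int_\O\rho u\cdot\varphi\,dx\Big]_s^t=\int_s^t\!\!\int_\O\big(\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)-2\mu Du:D\varphi\big).
\end{equation}
If $\varphi(0)=u_0$, then $w=u-\varphi$ satisfies, for almost all $t$,
\begin{equation}\label{rel}
\frac\kappa2\|w(t)\|_2^2+\kappa\int_0^t\|\nabla w\|_2^2\,ds\le\int_0^t|\cR|\,ds,
\end{equation}
where
$$\cR=\int_\O\big(\rho(\partial_t\varphi+u\cdot\nabla\varphi)\cdot w+2\mu D\varphi:Dw\big)\,dx.$$
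\end{Lemma}

\begin{proof}
By \eqref{lady}, $u\in L^{8/3}(0,T;L^4)$. Approximate $\varphi$ by smooth compactly supported divergence-free fields in $L^4(s,\tau;H^1)\cap W^{1,1}(s,\tau;L^2)$. This gives \eqref{test} and, from \eqref{NS1},
$$\Big[\frac12\int_\O\rho|\varphi|^2dx\Big]_s^t=\int_s^t\!\!\int_\O\rho\varphi\cdot(\partial_t\varphi+u\cdot\nabla\varphi).$$
Add this identity to \eqref{en} and subtract \eqref{test}. As $s\to0$ outside a null set, the weak formulations and the convergence $\varphi(s)\to u_0$ in $L^2_\sigma$ show that $\int\rho u\cdot\varphi(s)$ and $\int\rho|\varphi|^2(s)$ both tend to $\int\rho_0|u_0|^2$. The initial terms therefore cancel, and \eqref{rel} follows.
\end{proof}

If $n=3$ and $u_0\in H^1_\sigma$, we may take $\varphi\equiv u_0$. Then $|\cR|\le C(1+\|\nabla w\|_2^{3/2})$ by \eqref{lady}, so $\int_0^t\|\nabla w\|_2^2\le Ct$. Using \eqref{en} when $n=2$, we conclude that every weak solution with data as in Theorem \ref{T1} satisfies
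\begin{equation}\label{rate}
\int_0^t\|\nabla u\|_2^2\,ds\le Ct^{n-2}.
\end{equation}

\section{Maximal Regularity}

From now on $(\bar\rho,\bar\mu,U)$ is the solution in Theorem \ref{T1}, and
$$\alpha(t)=\|\nabla U(t)\|_\infty.$$
Since $\|U\|_\infty\le C(\|U\|_2+\alpha)$, the field $U$ has a bi-Lipschitz, measure preserving flow $X$, which is the identity outside $\O$. We put $v=U\circ X$. Although $U$ has no second derivatives in space, it is regular in time.

\begin{Proposition}\label{Preg}
We have $U\in C([0,T];L^2_\sigma)$ and $U(t)\in H^1_\sigma$ for all $t>0$, and $U$ satisfies \eqref{en} with equality for all $t$. Moreover, there is $0<\tau_0\le\min\{1,T\}$ such that the following holds on $[0,\tau_0]$. One has $\Lip(X-\id)\le\frac12$ and $v\in C([0,\tau_0];L^2)$. With
$$\dot U=(\partial_tv)\circ X^{-1}=\partial_tU+U\cdot\nabla U,\qquad\Gamma=\|\dot U\|_4+\alpha\|U\|_4,$$
one has
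\begin{equation}\label{reg}
\sup_{0<t\le\tau_0}t^{3-n}\|\nabla U\|_2^2+\int_0^{\tau_0}\big(t\|\dot U\|_2^2+t^{2-n/4}\Gamma^2\big)\,dt<\infty,
\end{equation}
and, for almost all $t$,
\begin{equation}\label{strong}
\int_\O\big(\bar\rho\dot U\cdot\phi+2\bar\mu DU:\nabla\phi\big)\,dx=0\quad\text{for all }\phi\in H^1_\sigma.
\end{equation}
\end{Proposition}

The proof takes three steps. We choose any $\tau_0\le\min\{1,T\}$ with $\int_0^{\tau_0}\alpha\le\varepsilon_0$, where $\varepsilon_0>0$ is small and depends only on $\O$. A prime denotes the time derivative.

\subsection{Reduction to a fixed space}
Gr\"onwall's inequality gives $\Lip(X-\id)\le e^{\varepsilon_0}-1\le\frac12$. The matrix $A=(\nabla X)^{-1}=\adj\nabla X$ satisfies
$$\|A-I\|_\infty\le C\varepsilon_0,\qquad A'=-A(\nabla v)A,\qquad\|A'\|_\infty\le C\alpha.$$
Define $K(t)f=f+\Q((A(t)-I)f)$. For $f\in H_0^1$, Piola's identity gives $\Dv((A-I)f)=\tr(\nabla f(A-I))$. By Lemma \ref{LQ}, for small $\varepsilon_0$ the operator $K-I$ has norm at most $\frac12$ on $L^{4/3}$, $L^2$, $L^4$, and on $H_0^1$ with the norm $\|\nabla\cdot\|_2$. Hence $R=K^{-1}$ exists, and in each of these operator norms
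\begin{equation}\label{R}
\|R(t)\|\le2,\qquad\|R(t)-R(s)\|\le C\int_s^t\alpha.
\end{equation}
For $f\in L^2$ we have $R'f=-R\Q(A'Rf)$. Since
$$\Dv Kf=\tr(\nabla fA)=\big(\Dv(f\circ X^{-1})\big)\circ X,$$
the map $\phi\mapsto(R\phi)\circ X^{-1}$ is an isomorphism of $H^1_\sigma$. In particular,
$$z:=Kv\in L^\infty(0,\tau_0;L^2_\sigma)\cap L^2(0,\tau_0;H^1_\sigma).$$

We introduce the time-dependent forms
\begin{gather*}
\fm(f,\phi)=\int_\O\rho_0Rf\cdot R\phi,\qquad\fc(f,\phi)=\int_\O\rho_0R'f\cdot R\phi,\\
\fa(f,\phi)=\int_\O2\mu_0\sym(\nabla(Rf)A):\sym(\nabla(R\phi)A).
\end{gather*}
The forms $\fm$ and $\fa$ are symmetric, and on $H^1_\sigma$ the quantities $\fm(f,f)$ and $\fa(f,f)$ are comparable to $\|f\|_2^2$ and $\|\nabla f\|_2^2$. By \eqref{R},
\begin{gather*}
\fm'(f,\phi)=\fc(f,\phi)+\fc(\phi,f),\qquad|\fc(f,\phi)|\le C\alpha\|f\|_2\|\phi\|_2,\\
|\fa'(f,\phi)|\le C\alpha\|\nabla f\|_2\|\nabla\phi\|_2.
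\end{gather*}
For $\phi\in H^1_\sigma$, let $\varphi=(R\phi)\circ X^{-1}$. Lemma \ref{Lch} gives $\partial_t\varphi+U\cdot\nabla\varphi=(R'\phi)\circ X^{-1}$, so $\partial_t\varphi\in L^1(0,\tau_0;L^2)$. Applying \eqref{test} and \eqref{DL} to $U$, we obtain
\begin{equation}\label{weakz}
\frac d{dt}\fm(z,\phi)-\fc(\phi,z)+\fa(z,\phi)=0,\qquad\fm(z,\phi)|_{t=0}=\int_\O\rho_0u_0\cdot\phi.
\end{equation}
For functions with a time derivative in $L^2$, the equation is equivalent to
\begin{equation}\label{strz}
\fm(z',\phi)+\fc(z,\phi)+\fa(z,\phi)=0.
\end{equation}

\subsection{The first estimate in time}
We regard \eqref{weakz} as a linear problem with given forms. It has at most one solution in $L^\infty(L^2_\sigma)\cap L^2(H^1_\sigma)$. Indeed, let $f$ be a solution with zero data. Extend $f$ and $\alpha$ by zero, and $\fm$ by its initial value, to $t<0$. If a superscript $-$ denotes evaluation at $t-h$, the Cauchy-Schwarz inequality for $\fm^-$ gives
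$$\fm(f,f)-\fm^-(f^-,f)\ge\frac12\fm(f,f)-\frac12\fm^-(f^-,f^-)-C\|f\|_2^2\int_{t-h}^t\alpha.$$
Divide by $h$, integrate in time, and let $h\to0$. By \eqref{weakz}, the derivative of $\fm(f,\cdot)$ belongs to $L^1(L^2_\sigma)+L^2((H^1_\sigma)')$, so its difference quotients converge in that space. We find, for almost all $t$,
$$\frac12\fm(f,f)(t)+\int_0^t\fa(f,f)\le C\int_0^t\alpha\|f\|_2^2,$$
and hence $f=0$.

It therefore suffices to estimate Galerkin approximations $z_N$ of \eqref{strz}. We choose $z_N(0)\to u_0$ in $L^2$ if $n=2$, and in $H^1$ if $n=3$. Testing with $z_N$ gives $\frac12\frac d{dt}\fm(z_N,z_N)+\fa(z_N,z_N)=0$. Testing with $z_N'$ gives
$$c\|z_N'\|_2^2+\frac d{dt}\fa(z_N,z_N)\le C\alpha\,\fa(z_N,z_N)+C\|R'z_N\|_2^2.$$
If $n=2$, we use $\|R'z_N\|_2\le C\alpha$, multiply by $t$, and apply \eqref{lip}. If $n=3$, we use
$$\|R'z_N\|_2\le C\|\nabla v\|_3\|Rz_N\|_6\le C\|\nabla U\|_3\|\nabla z_N\|_2.$$
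Here
$$\|\nabla U\|_3^2\le\alpha^{2/3}\|\nabla U\|_2^{4/3}\le t\alpha^2+t^{-1/2}\|\nabla U\|_2^2,$$
which is integrable by \eqref{lip} and \eqref{rate}. In both cases Gr\"onwall's inequality applies, and in the limit we obtain
\begin{equation}\label{first}
\sup_{0<t\le\tau_0}t^{3-n}\|\nabla z\|_2^2+\int_0^{\tau_0}t^{3-n}\|z'\|_2^2\,dt<\infty.
\end{equation}

Thus \eqref{strz} holds for almost all $t$. As $v'=Rz'+R'z$, this is \eqref{strong}. By \eqref{weakz}, $z(t)\to u_0$ weakly in $L^2$ as $t\to0$, and by \eqref{en} the convergence is strong. Hence $z$, $v$ and $U$ belong to $C([0,\tau_0];L^2)$. Taking $\phi=z$ in \eqref{strz} gives the energy equality on $[0,\tau_0]$.

\subsection{The second estimate in time}
For the actual solution we have $R'z=R\Q(A(\nabla v)Av)$. Hence $\fc(z,\phi)=\fb(z,z,\phi)$, where
$$\fb(f_1,f_2,\phi)=\int_\O\rho_0\,R\Q\big(A\nabla(Rf_1)ARf_2\big)\cdot R\phi.$$
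Let a superscript $+$ denote evaluation at $t+h$, and put $\delta f=(f^+-f)/h$ and $\alpha_h=\frac1h\int_t^{t+h}\alpha$. By \eqref{R} and the boundedness of $\Q$ on $L^{4/3}$,
$$|\fb(f_1,f_2,\phi)|\le C\|\nabla f_1\|_2\|f_2\|_4\|\phi\|_4,$$
and $\delta\fb$ satisfies the same bound with an extra factor $\alpha_h$. The difference quotient of \eqref{strz} is
\begin{align*}
\fm^+((\delta z)',\phi)+\fa^+(\delta z,\phi)={}&-(\delta\fm)(z',\phi)-(\delta\fa)(z,\phi)-(\delta\fb)(z,z,\phi)\\
&-\fb^+(\delta z,z,\phi)-\fb^+(z^+,\delta z,\phi).
\end{align*}
For $\phi=\delta z$, the right side is bounded by a constant times
\begin{multline*}
\alpha_h\|z'\|_2\|\phi\|_2+\alpha_h\|\nabla z\|_2\big(\|\nabla\phi\|_2+\|z\|_4\|\phi\|_4\big)\\
+\|\nabla\phi\|_2\|z\|_4\|\phi\|_4+\|\nabla z^+\|_2\|\phi\|_4^2.
\end{multline*}
Set $\beta=\alpha+\|z\|_4^{8/(4-n)}+\|\nabla z\|_2^{4/(4-n)}$. This function is integrable, by the energy bound if $n=2$ and by \eqref{first} if $n=3$. From \eqref{lady} and Young's inequality,
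\begin{multline*}
\frac d{dt}\fm^+(\delta z,\delta z)+c\|\nabla\delta z\|_2^2\\
\le C(\beta+\beta^++t\alpha_h^2)\|\delta z\|_2^2+\frac Ct\|z'\|_2^2+C\alpha_h^2\|\nabla z\|_2^2.
\end{multline*}
Multiply by $t^{4-n}$. By Jensen's inequality, \eqref{lip} and \eqref{first}, the integrals of $t\alpha_h^2$ and $t^{3-n}\|\delta z\|_2^2$ over $(0,\tau_0-h)$ are bounded uniformly in $h$. There is no contribution from $t=0$, since $\delta z$ is bounded in $L^2$ for fixed $h$. Applying Gr\"onwall's inequality and letting $h\to0$, we get
\begin{equation}\label{second}
\int_0^{\tau_0}t^{4-n}\|\nabla z'\|_2^2\,dt<\infty.
\end{equation}

By \eqref{lady}, \eqref{first} and \eqref{second},
$$\int_0^{\tau_0}t^{3-3n/4}\|z'\|_4^2\,dt+\sup_{0<t\le\tau_0}t^{1-n/4}\|z\|_4^2<\infty.$$
Now $3-3n/4\le2-n/4$, and $\|v'\|_q\le C(\|z'\|_q+\alpha\|z\|_q)$ for $q=2,4$. Together with \eqref{lip}, this proves \eqref{reg}.

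Finally, $U(\tau_0)\in H^1_\sigma$, and by the energy equality the solution restarted at $\tau_0$ is again a weak solution satisfying \eqref{lip}. Finitely many repetitions cover $[0,T]$. This proves Proposition \ref{Preg}.

\section{Truncation of the Flow}

Let $(\rho,\mu,u)$ be any weak solution with the same data, and fix $0<\tau\le\tau_0$. We now replace its flow $Y$ on $[0,\tau]$ by a family of bi-Lipschitz maps. In this section and the next, all constants are independent of $\tau$.

\subsection{Construction of the truncated flow}
Let $M$ be the Hardy-Littlewood maximal operator. For $x\in\O$ we define $u(t,x)$ as the limit of the averages of $u(t)$ over small balls centered at $x$, when this limit exists. At all other points of $\R^n$ we set $u(t,x)=0$. If $u(t)\in H_0^1$, $x\in\O$ and $M|\nabla u|(t,x)<\infty$, then Poincar\'e's inequality on dyadic balls shows that the limit exists, and that the average of $|u(t)-u(t,x)|$ over the ball of center $x$ and radius $r$ is at most $CrM|\nabla u|(t,x)$. It follows that, for almost all $t$ and \emph{all} $x\ne x'$ in $\R^n$,
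\begin{equation}\label{pt}
|u(t,x)-u(t,x')|\le|x-x'|\big(m(t,x)+m(t,x')\big),\qquad m:=C\mathbf 1_\O M|\nabla u|.
\end{equation}
When $x\in\O$ and $x'\notin\O$, we have used that $u$ vanishes on a fixed fraction of the ball of center $x$ and radius $2|x-x'|$.

For $a\notin\O$ put $Y(t,a)=a$, which is an integral curve of $u$. Let $g(t,a)=m(t,Y(t,a))$, except on the null set of labels for which $Y(\cdot,a)$ is not an integral curve, where we put $g=\infty$. For $k\ge0$, let $t_k=2^{-k}\tau$ and $I_k=[t_k/4,t_k]$, and define
$$N_k[g](a)=\int_0^{t_k}g(t,a)\,dt+\Big(t_k\int_{I_k}g(t,a)^2\,dt\Big)^{1/2}.$$
Let $\eta>0$ be a small constant depending only on $n$, fixed below. Since $Y$ preserves measure, the maximal inequality and \eqref{rate} give
\begin{equation}\label{crude}
|\{N_k[g]>\eta\}|\le Ct_k\int_0^{t_k}\|\nabla u\|_2^2\,dt\le Ct_k^{n-1}.
\end{equation}
If the set $\{N_k[g]>\eta\}$ is null, call it $B_k$. Otherwise choose an open set $B_k\subset\O$ that contains it and has at most twice its measure. Let $G_k=\R^n\setminus B_k$.

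In the second case, let $E_k$ be the Whitney extension operator from the closed set $G_k$; see \cite[Chapter VI, Section 2]{St}. In the first case $G_k$ is dense, and $E_k$ extends Lipschitz functions by continuity. In both cases $\Lip(E_kf)\le C_n\Lip(f)$. Moreover, for almost every $a$, the value $E_kf(a)$ is a finite convex combination of values $f(a')$ with
\begin{equation}\label{wh}
a'\in G_k,\qquad|a'-a|\le C_n\dist(a,G_k),
\end{equation}
where the points and the weights do not depend on $f$. This formula defines $E_kf$ almost everywhere for any function $f$ on $G_k$.

For $a,a'\in G_k$ and $t\le t_k$, \eqref{pt} and Gr\"onwall's inequality give
$$|Y(t,a)-Y(t,a')-(a-a')|\le(e^{2\eta}-1)|a-a'|.$$
We fix $\eta$ so that $C_n(e^{2\eta}-1)\le\frac12$. Take Lipschitz functions $\chi_k\ge0$ on $(0,\tau]$, supported in $I_k$, with $\sum_k\chi_k=1$ and $|\chi_k'|\le C/t_k$. Define
$$Z_k(t)=\id+E_k(Y(t)-\id),\qquad Z(t)=\sum_k\chi_k(t)Z_k(t),\qquad B(t)=\bigcup_{t_k\le4t}B_k.$$
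Then $\Lip(Z(t)-\id)\le\frac12$, and $Z(t)$ is the identity outside $\O$. The sets $B(t)$ increase with $t$, and
\begin{equation}\label{agree}
Z(s,a)=Y(s,a)\quad\text{for }0<s\le t,\ a\notin B(t).
\end{equation}
By \eqref{crude}, and since $t\le1$,
\begin{equation}\label{Bsmall}
|B(t)|\le Ct^{n-1}\le Ct^{n/2}.
\end{equation}
For almost every $a$, the curve $Z(\cdot,a)$ is locally absolutely continuous on $(0,\tau]$ and equals $Y(\cdot,a)$ near $t=0$. By the uniform Lipschitz bound, $Z$ is thus continuous on $[0,\tau]\times\R^n$, with $Z(0)=\id$.

\subsection{Estimates of the errors}
We introduce
$$\Phi=X\circ Z^{-1},\qquad F=\nabla\Phi,\qquad V=U\circ\Phi=v\circ Z^{-1},\qquad W=u-V.$$
The maps $\Phi(t)$ and $\Phi(t)^{-1}$ are admissible, so $|\nabla V|\le C\alpha$ and $W\in L^2(0,\tau;H_0^1)$. We also set
$$\cD=\int_0^\tau\|\nabla W\|_2^2\,dt,\qquad y(t)=|B(t)|^{1/2}+\int_0^t\|\nabla W\|_2\,ds,$$
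and we denote by
$$e=(\partial_tZ)\circ Z^{-1}-u$$
the error in the velocity caused by the truncation.

\begin{Lemma}\label{Ltr}
If $\tau$ is small enough, then
\begin{equation}\label{ye}
\sup_{0<t\le\tau}\frac{y(t)^2}t+\int_0^\tau\Big(\frac{y(t)^2}{t^2}+\frac{\|e(t)\|_2^2}t\Big)dt\le C\cD,
\end{equation}
and for $0<t\le\tau$,
\begin{equation}\label{mis}
\|F-I\|_2+\|\rho-\bar\rho\circ\Phi\|_2+\|\mu-\bar\mu\circ\Phi\|_2\le Cy(t).
\end{equation}
\end{Lemma}

\begin{proof}
We begin with the discarded labels. Since $u=W+V$,
\begin{equation}\label{mW}
m\le CM|\nabla W|+C\alpha.
\end{equation}
We have $N_k[\alpha]\le\int_0^\tau\alpha+2(\int_0^\tau t\alpha^2)^{1/2}$. By \eqref{lip}, for small $\tau$ the last term of \eqref{mW} contributes at most $\eta/2$ to $N_k[g]$, for every $k$. Chebyshev's and Minkowski's inequalities then give
$$|B_k|\le C\Big(\int_0^{t_k}\|\nabla W\|_2\,dt\Big)^2+Ct_k\int_{I_k}\|\nabla W\|_2^2\,dt.$$
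For $f\ge0$ supported in $[0,\tau]$, Hardy's inequality yields
$$\sum_k\frac1{t_k}\Big(\int_0^{t_k}f\Big)^2\le2\int_0^\infty\Big(\frac1t\int_0^tf\Big)^2dt\le8\int_0^\tau f^2.$$
Hence $\sum_k|B_k|/t_k\le C\cD$. From the definition of $B(t)$ we deduce
\begin{equation}\label{Bquad}
\sup_{0<t\le\tau}\frac{|B(t)|}t+\int_0^\tau\frac{|B(t)|}{t^2}\,dt+\sum_k\frac{|B(t_k)|}{t_k}\le C\cD.
\end{equation}
The bounds on $y$ in \eqref{ye} follow from \eqref{Bquad} and the inequalities of Cauchy-Schwarz and Hardy.

Next we estimate $e\circ Z=\partial_tZ-u\circ Z$. By \eqref{agree}, it vanishes for almost all $(t,a)$ with $a\notin B(t)$. Let $a\in B(t)$. By \eqref{Bsmall}, there is $a_*\notin B(t)$ with $|a-a_*|\le C\sqrt t$. If $t\in I_k$, then $a_*\in G_k$ and $Z_k(t,a_*)=Z(t,a_*)$. Consequently $|Z_k(t,a)-Z(t,a)|\le C\sqrt t$, and the points $a'$ in \eqref{wh} satisfy
$$|Y(t,a')-Z(t,a)|=|Z_k(t,a')-Z(t,a)|\le C\sqrt t.$$
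Since $\sum_k\chi_k'=0$, we have
$$e\circ Z=\sum_k\chi_k'(Z_k-Z)+\sum_k\chi_k\big(E_k(u\circ Y)-u\circ Z\big).$$
Using \eqref{pt} in the second sum, we find
$$\frac{|e\circ Z|}{\sqrt t}\le C\mathbf 1_{B(t)}\Big(\frac1t+m\circ Z+\sum_k\chi_kE_kg\Big).$$
We square the three terms and integrate in $(t,a)$. The first contributes at most $C\cD$ by \eqref{Bquad}. By \eqref{mW}, the second contributes at most
$$C\cD+C\int_0^\tau\alpha^2|B(t)|\,dt\le C\cD\Big(1+\int_0^\tau t\alpha^2\,dt\Big).$$
For the third, the points and weights in $E_k$ do not depend on time, and $N_k[g]\le\eta$ on $G_k$. Hence $\int_{I_k}(E_kg)^2dt\le\eta^2/t_k$ for almost every $a$, and the contribution is at most $C\sum_k|B(t_k)|/t_k\le C\cD$. This proves \eqref{ye}.

It remains to prove \eqref{mis}. By \eqref{agree},
\begin{equation}\label{ZX}
Z(t,a)-X(t,a)=\int_0^tW(s,Z(s,a))\,ds\quad\text{for a.e. }a\notin B(t).
\end{equation}
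The right side is a function in $H^1(\R^n)$ whose gradient has $L^2$ norm at most $C\int_0^t\|\nabla W\|_2$. The gradients of two Sobolev functions agree almost everywhere on the set where the functions agree. On $B(t)$, both $\nabla Z$ and $\nabla X$ are bounded. Thus $\|\nabla Z-\nabla X\|_2\le Cy$, and the bound on $F$ follows from
$$(F-I)\circ Z=(\nabla X-\nabla Z)(\nabla Z)^{-1}.$$
Finally, by \eqref{DL} and \eqref{agree}, we have $\rho=\bar\rho\circ\Phi$ and $\mu=\bar\mu\circ\Phi$ almost everywhere outside $Z(t,B(t))$. This set has measure at most $Cy(t)^2$.
\end{proof}

\section{Weak-Strong Uniqueness}

We keep the notation of Section 5. By \eqref{lip}, \eqref{reg} and the energy bound, the quantity
$$\varepsilon=\|\alpha\|_{L^1(0,\tau)}+\|\sqrt t\,\alpha\|_{L^2(0,\tau)}+\|t^{1-n/8}\Gamma\|_{L^2(0,\tau)}+\|\nabla U\|_{L^{4/(4-n)}(0,\tau;L^2)}$$
tends to zero with $\tau$.

\subsection{The comparison field}
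The field $V$ need not be divergence-free, so we put
$$\zeta=\Q V,\qquad\varphi=V-\zeta,\qquad w=u-\varphi=W+\zeta.$$
By Lemmas \ref{LQ}, \ref{LC} and \eqref{mis},
\begin{equation}\label{zeta}
\begin{gathered}
\|\zeta\|_{4/3}\le Cy\|U\|_4,\qquad\|\varphi\|_4\le C\|U\|_4,\\
\|\nabla\zeta\|_2\le C\min\{\alpha y,\|\nabla U\|_2\}.
\end{gathered}
\end{equation}
By \eqref{ye}, $\partial_tZ=(u+e)\circ Z$ belongs to $L^2(0,\tau;L^2)$. Lemma \ref{Lch} shows that $V\in C([0,\tau];L^2)$, $V(0)=u_0$, and
\begin{equation}\label{Vt}
\partial_tV+u\cdot\nabla V=\dot U\circ\Phi-(\nabla V)e.
\end{equation}
In particular, $\partial_tV\in L^1(s,\tau;L^2)$ for all $s>0$. Since $\Q u_0=0$, the field $\varphi$ satisfies all the hypotheses of Lemma \ref{Lrel}.

Define the finite quantity
$$\cE=\|w\|_{L^\infty(0,\tau;L^2)}^2+\int_0^\tau\|\nabla w\|_2^2\,dt.$$
By \eqref{zeta} and \eqref{ye},
$$\cD\le2\cE+C\int_0^\tau\alpha^2y^2\,dt\le2\cE+C\varepsilon^2\cD.$$
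Thus, for small $\tau$,
\begin{equation}\label{DE}
\cD\le4\cE.
\end{equation}

\subsection{Estimate of the remainder}
Using \eqref{Vt}, we split the remainder in \eqref{rel} as $\cR=\cR_1-\cR_2-\cR_3$, where
\begin{align*}
\cR_1&=\int_\O\big(\rho(\dot U\circ\Phi)\cdot w+2\mu DV:\nabla w\big)\,dx,\\
\cR_2&=\int_\O\rho\,\partial_t\zeta\cdot w\,dx,\\
\cR_3&=\int_\O\big(\rho((\nabla V)e+u\cdot\nabla\zeta)\cdot w+2\mu D\zeta:Dw\big)\,dx.
\end{align*}

To treat $\cR_1$, let $\psi=w\circ\Phi^{-1}\in H_0^1$ and
$$J=\int_\O\big(\bar\rho\dot U\cdot\psi+2\bar\mu DU:\nabla\psi\big)\,dx.$$
A change of variables gives
$$J=\int_\O\Big(\big((\bar\rho\dot U)\circ\Phi\big)\cdot w+\big((2\bar\mu DU)\circ\Phi\big):(\nabla w\,F^{-1})\Big)\det F\,dx.$$
Since $\nabla V=((\nabla U)\circ\Phi)F$, the integrands of $J$ and $\cR_1$ differ by at most
$$C\big(|F-I|+|\rho-\bar\rho\circ\Phi|+|\mu-\bar\mu\circ\Phi|\big)\big(|\dot U\circ\Phi||w|+\alpha|\nabla w|\big).$$
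On the other hand, $\psi-\Q\psi\in H^1_\sigma$, so \eqref{strong} gives
$$|J|\le C\|\dot U\|_4\|\Q\psi\|_{4/3}+C\alpha\|\nabla\Q\psi\|_1.$$
We apply Lemma \ref{LC} with $f=w$ and $\Theta=\Phi^{-1}$, for which $\lambda\le Cy$. Together with \eqref{mis}, this yields
\begin{equation}\label{R1}
|\cR_1|\le Cy\Gamma\|w\|_4+C\alpha y\|\nabla w\|_2.
\end{equation}

For $\cR_2$, we insert $u=V+w-\zeta$ and $\dot U=\partial_tU+(\nabla U)U$ in \eqref{Vt}:
$$\partial_tV=(\partial_tU)\circ\Phi+((\nabla U)\circ\Phi)(I-F)V+(\nabla V)\zeta-(\nabla V)(w+e).$$
Recall that $\partial_t\zeta=\Q\partial_tV$. We have $\partial_tU\in L^2_\sigma$ and $\|\partial_tU\|_4\le\Gamma$. By \eqref{c1}, the image under $\Q$ of the first term has $L^{4/3}$ norm at most $Cy\Gamma$. By \eqref{mis} and \eqref{zeta}, the second and third terms have $L^{4/3}$ norm at most $C\alpha y\|U\|_4\le Cy\Gamma$. Estimating the last term in $L^2$, we obtain
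\begin{equation}\label{R2}
|\cR_2|\le Cy\Gamma\|w\|_4+C\alpha\big(\|w\|_2+\|e\|_2\big)\|w\|_2.
\end{equation}

For $\cR_3$, we write $u=w+\varphi$ and use both bounds on $\nabla\zeta$ in \eqref{zeta}:
\begin{equation}\label{R3}
|\cR_3|\le C\big(\alpha\|e\|_2\|w\|_2+\|\nabla U\|_2\|w\|_4^2+y\Gamma\|w\|_4+\alpha y\|\nabla w\|_2\big).
\end{equation}

\subsection{Proof of Theorem \ref{T1}}
We integrate \eqref{R1}-\eqref{R3} over $(0,\tau)$. By \eqref{lady}, $\|w\|_{L^{8/n}(0,\tau;L^4)}\le C\cE^{1/2}$. Since
$$t^{n/8-1}y=(y/t)^{1-n/4}(y/\sqrt t)^{n/4},$$
estimate \eqref{ye} gives $\|t^{n/8-1}y\|_{L^{8/(4-n)}(0,\tau)}\le C\cD^{1/2}$. H\"older's inequality, with $\frac12+\frac{4-n}8+\frac n8=1$, then shows that
$$\int_0^\tau y\Gamma\|w\|_4\,dt\le C\varepsilon\cD^{1/2}\cE^{1/2}.$$
Again by \eqref{ye},
$$\int_0^\tau\sqrt t\,\alpha\Big(\frac y{\sqrt t}\|\nabla w\|_2+\frac{\|e\|_2}{\sqrt t}\|w\|_2\Big)dt\le C\varepsilon\cD^{1/2}\cE^{1/2}.$$
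The remaining terms satisfy
$$\int_0^\tau\big(\alpha\|w\|_2^2+\|\nabla U\|_2\|w\|_4^2\big)\,dt\le C\varepsilon\cE.$$
In view of \eqref{rel} and \eqref{DE}, we arrive at
$$\cE\le C\varepsilon\cE.$$
For small $\tau$ this forces $\cE=\cD=0$. Then $W=0$, and $|B(\tau)|=0$ by \eqref{Bquad}. From \eqref{ZX} we get $Z=X$, that is, $\Phi=\id$. Hence $u=U$, and by \eqref{mis} also $\rho=\bar\rho$ and $\mu=\bar\mu$, on $(0,\tau)$.

Let $T^*\in(0,T]$ be the largest time such that the two solutions agree almost everywhere on $(0,T^*)$, and suppose that $T^*<T$. By Proposition \ref{Preg}, $U$ is continuous in $L^2$, $U(T^*)\in H^1_\sigma$, and the energy equality holds on $[0,T^*]$. Subtracting this equality from \eqref{en}, we see that both solutions, restarted at $T^*$, are weak solutions with data $(\bar\rho,\bar\mu,U)(T^*)$. Conditions \eqref{kap} and \eqref{lip} still hold. By what we have just proved, the solutions agree beyond $T^*$, a contradiction. This establishes Theorem \ref{T1}.

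\subsection{Proof of Theorem \ref{T2}}
A strong solution as in Proposition \ref{P1} is a weak solution. Indeed, when we integrate by parts in each phase against a test field or against $U$, the interface terms cancel by the continuity of the velocity and of the traction. Since $q>n$ and $v$ has no jump, $\nabla U\in L^p(0,T;L^\infty)$. As $p>2$, condition \eqref{lip} holds, and part (1) follows from Theorem \ref{T1}.

For part (2), we only need to check that $\sqrt t\,\nabla U\in L^2(0,T;L^\infty)$. Let $q=2/(1-s)>2$. The inequality $\|\dot U\|_q\le C\|\dot U\|_2^{1-s}\|\nabla\dot U\|_2^s$ and \eqref{GGest} give
$$\int_0^Tt\|\dot U\|_q^2\,dt<\infty.$$
For almost every $t$, the field $U(t)$ solves the stationary Stokes system
$$-\Dv\big(2\bar\mu DU-\kappa(\nabla U)^\top\big)+\nabla P=-\bar\rho\dot U,\qquad\Dv U=0.$$
The added term has zero divergence and makes the coefficients strongly elliptic. On each unit disc, the right side is the divergence of a H\"older continuous field of norm at most $C\|\dot U\|_q$. The interior Lipschitz estimate for Stokes systems with piecewise H\"older coefficients and $C^{1,\gamma}$ interfaces \cite{CDX} therefore gives
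$$\|\nabla U(t)\|_\infty\le C\big(\|\nabla U(t)\|_2+\|\dot U(t)\|_q\big).$$
The constant depends only on $q$, $\kappa$ and the $C^{1,\gamma}$ character of the interface, so it is uniform on $[0,T]$. Hence \eqref{lip} holds for every $T$, and Theorem \ref{T1} applies. This establishes Theorem \ref{T2}.

\begin{thebibliography}{99}

\bibitem{Ab} H. Abels, \emph{On generalized solutions of two-phase flows for viscous incompressible fluids}, Interfaces Free Bound. 9 (2007), 31--65.

\bibitem{AF} E. Acerbi, N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984), 125--145.

\bibitem{CDX} J. Choi, H. Dong, L. Xu, \emph{Gradient estimates for Stokes and Navier-Stokes systems with piecewise DMO coefficients}, SIAM J. Math. Anal. 54 (2022), 3609--3635.

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993), 247--286.

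\bibitem{CM} M. Costabel, A. McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. 265 (2010), 297--320.

\bibitem{CDSV} T. Crin-Barat, N. De Nitti, S. \v{S}kondri\'c, A. Violini, \emph{Regularity aspects of Leray-Hopf solutions to the 2D inhomogeneous Navier-Stokes system and applications to weak-strong uniqueness}, arXiv:2412.13828.

\bibitem{CD} G. Crippa, C. De Lellis, \emph{Estimates and regularity results for the DiPerna-Lions flow}, J. Reine Angew. Math. 616 (2008), 15--46.

\bibitem{DM} R. Danchin, P. B. Mucha, \emph{A Lagrangian approach for the incompressible Navier-Stokes equations with variable density}, Comm. Pure Appl. Math. 65 (2012), 1458--1480.

\bibitem{De} I. V. Denisova, \emph{Global solvability of a problem on two fluid motion without the surface tension}, J. Math. Sci. 152 (2008), 625--637.

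\bibitem{Des} B. Desjardins, \emph{Regularity results for two-dimensional flows of multiphase viscous fluids}, Arch. Rational Mech. Anal. 137 (1997), 135--158.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{FH} J. Fischer, S. Hensel, \emph{Weak-strong uniqueness for the Navier-Stokes equation for two fluids with surface tension}, Arch. Ration. Mech. Anal. 236 (2020), 967--1087.

\bibitem{GG} F. Gancedo, E. Garc\'ia-Ju\'arez, \emph{Global regularity of 2D Navier-Stokes free boundary with small viscosity contrast},Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 40 (2023), 1319--1352.

\bibitem{Ge} P. Germain, \emph{Strong solutions and weak-strong uniqueness for the nonhomogeneous Navier-Stokes system}, J. Anal. Math. 105 (2008), 169--196.

\bibitem{GS} O. Glass, F. Sueur, \emph{Uniqueness results for weak solutions of two-dimensional fluid-solid systems}, Arch. Ration. Mech. Anal. 218 (2015), 907--944.

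\bibitem{Go} D. Goldberg, \emph{A local version of real Hardy spaces}, Duke Math. J. 46 (1979), 27--42.

\bibitem{HW} X. Hu, D. Wang, \emph{Global solution to the three-dimensional incompressible flow of liquid crystals}, Comm. Math. Phys. 296 (2010), 861--880.

\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{NP} A. Nouri, F. Poupaud, \emph{An existence theorem for the multifluid Navier-Stokes problem}, J. Differential Equations 122 (1995), 71--88.

\bibitem{PZ} M. Paicu, P. Zhang, \emph{Striated regularity of 2-D inhomogeneous incompressible Navier-Stokes system with variable viscosity}, Comm. Math. Phys. 376 (2020), 385--439.

\bibitem{PZZ} M. Paicu, P. Zhang, Z. Zhang, \emph{Global unique solvability of inhomogeneous Navier-Stokes equations with bounded density}, Comm. Partial Differential Equations 38 (2013), 1208--1234.

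\bibitem{SSZ} H. Saito, Y. Shibata, X. Zhang, \emph{Some free boundary problem for two-phase inhomogeneous incompressible flows}, SIAM J. Math. Anal. 52 (2020), 3397--3443.

\bibitem{SS} S. Schwarzacher, M. Sroczinski, \emph{Weak-strong uniqueness for an elastic plate interacting with the Navier-Stokes equation}, SIAM J. Math. Anal. 54 (2022), 4104--4138.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{W} H. Wang, \emph{Global existence and uniqueness of Lions' weak solutions for the 2D inhomogeneous Navier-Stokes equations in bounded domains}, arXiv:2610.41637.

\end{thebibliography}

\end{document}
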